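\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\skpr}[2]{\langle #1,\,#2\rangle}
\newcommand{\jq}{\langle q\rangle}
\newcommand{\no}[1]{{:}#1{:}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Ran}{Ran}

\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{On the continuum limit of Bell's process for the Dirac sea}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bohmian mechanics, Bell's jump process, Continuum limit, Dirac sea, Schwinger model}

\begin{abstract}
Bell conjectured that his jump process for lattice fermions loses its randomness in the continuum limit. We prove this for massless quantum electrodynamics in one space dimension, with a filled Dirac sea and at any coupling. For all states in a bounded energy window the process converges in probability to Bohm's deterministic motion of a scalar field.
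\end{abstract}
\maketitle

\section{Introduction}

A quantum field theory can be supplied with trajectories in two quite different ways. Bohm \cite{bohm} lets a field configuration move deterministically, guided by the wave functional. Bell \cite{bell} puts the theory on a lattice and lets the fermion numbers at the sites jump at random. He found this randomness unwelcome and suspected that it ``goes away in some sense in the continuum limit''. On a weak reading of his conjecture, the limiting paths contain no noise. On the strong reading, they obey a deterministic law, so that the initial configuration fixes the whole history.

For a fixed number of particles, Sudbery \cite{sudbery} and Vink \cite{vink} obtained Bohmian mechanics by expanding the jump rates in the lattice spacing $\eps$. Colin \cite{colin} argued similarly for staggered fermions in one dimension. This led to the Dirac sea model of Colin and Struyve \cite{cs}, which retains an ultraviolet cutoff. Georgii and Tumulka \cite{gt} proved that the process exists on a fixed lattice. The expansions are formal, and they need amplitudes that vary slowly on the scale of the lattice. The filled sea does not have this property: the number of its fermions diverges as $\eps\to0$, and their mean distance is $2\eps$. We know of no earlier proof of a limit in this regime.

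The smallness of the jumps does not decide the matter. In one dimension there are about $\eps^{-1}$ bonds, each with a hopping amplitude of order $\eps^{-1}$, and a jump changes a smeared charge by an amount of order $\eps$. This count allows a noise of order one.

We shall prove the strong form of the conjecture for the Schwinger model \cite{schwinger}, that is, for massless electrodynamics in one space dimension. The free Dirac field is included as the case of zero charge. Let $Q_t$ be Bell's process for any state whose energy above the vacuum is at most $\Lambda$. Let $q(Q_t)$ be the first $M\ge\Lambda$ Fourier coefficients of the electric field of the configuration $Q_t$. Then for all $T,\gamma,\delta>0$ and small $\eps$
\[
\PP\Big(\sup_{t\le T}\big|q(Q_t)-X(t,q(Q_0))\big|\le\eps^{\frac12-\delta}\Big)>1-\gamma ,
\]
where $X$ is the Bohmian flow of a Klein--Gordon field. Thus the limit of Bell's theory is Bohm's field theory, and it is not a theory of moving particles. We also prove the weak form in one dimension for any fermion mass and any density interaction.

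The form of our result follows the work of D\"urr and R\"omer \cite{dr} on the classical limit, which builds on the flux argument of \cite{berndl}. They confine a Bohmian particle to a small ball moving with a classical velocity $\eta$. The probability of leaving the ball is bounded by the quantum flux relative to it, and thus by the size of $(p-\eta)\psi$. This they estimate by removing the rapidly varying factor of $\psi$ and interpolating. Our ball moves along Bohm's trajectory, and the rapidly varying factor is the interacting vacuum. The flux also counts the jumps, which turn out to be fewer by a factor $\eps$ than the count above allows.

To express the motion of a jump process through the flux we use the forward and backward martingales of Lyons and Zheng \cite{lz}. That fermion densities in one dimension behave like oscillators is the classical idea of bosonization \cite{tomonaga,schwinger,ml,haldane}. Spohn \cite{spohn} related it to the reversible ground state process, which differs from Bell's and keeps its noise in the limit. We prove the lattice estimates that we need.

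Section \ref{sec.frame} introduces the two dynamics and Section \ref{sec.result} contains the result. In Section \ref{sec.fermions} we discuss the individual fermions and the massive case. Section \ref{sec.proof} gives the proofs.

\section{Mathematical framework}\label{sec.frame}

Let $N\ge2$ and $\eps=\pi/(2N+1)$. The sites $x=1,\dots,2N$ lie at $\theta_x=x\eps$, and the bonds $x=0,\dots,2N$ at $\beta_x=(x+\frac12)\eps$. The configuration space of the filled sea is
\[
\cQ=\Big\{n\in\{0,1\}^{2N}\ \Big|\ \sum_x n_x=N\Big\}.
\]
We embed $\ell^2(\cQ)$ into the fermionic Fock space by identifying $n$ with $c^*_{x_1}\cdots c^*_{x_N}|0\rangle$, where $x_1<\dots<x_N$ are the occupied sites. Put $B_x=c_x^*c_{x+1}+c_{x+1}^*c_x$ for $1\le x<2N$, and $B_0=B_{2N}=0$. The operator $B_x$ exchanges $n_x$ and $n_{x+1}$ if they differ, and gives zero otherwise. We write $n\sim n'$ if some $B_x$ maps $n$ to $n'$. Each $n$ has fewer than $2N$ such neighbours. Sums over $n\sim n'$ run over ordered pairs.

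By Gauss's law the electric field, against a uniform neutralizing background and in units of the charge, is
\[
\Phi_x(n)=\sum_{y\le x}\big(n_y-\tfrac12\big),\qquad \Phi_0=\Phi_{2N}=0 .
\]
For a charge $\sqrt\pi\,\mu\ge0$ the Hamiltonian is
\begin{equation}\label{eq.H}
H=H_0+U-E_0,\qquad H_0=-\frac1{2\eps}\sum_xB_x+\mathrm{const},\qquad U=\frac{\pi\mu^2}{2}\,\eps\sum_x\Phi_x^2 .
\end{equation}
The two constants are chosen so that $H_0$ and $H$ have lowest eigenvalue $0$. Up to the substitution $c_x\to i^xc_x$, the operator $H_0$ is the staggered massless Dirac Hamiltonian of \cite{bsk}. By the Perron--Frobenius theorem, $H_0$ and $H$ have unique normalized, strictly positive ground states $\Omega_0$ and $\Omega$. From $H\Omega=0$ we get, for every function $f$ on $\cQ$,
\begin{gather}
(Hf\Omega)(n)=-\frac1{2\eps}\sum_{n':\,n'\sim n}\big(f(n')-f(n)\big)\Omega(n'),\label{eq.gs1}\\
\skpr{f\Omega}{Hf\Omega}=\frac1{4\eps}\sum_{n\sim n'}\Omega(n)\Omega(n')\,|f(n')-f(n)|^2 .\label{eq.gs2}
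\end{gather}

Let $\Psi_t=e^{-itH}\Psi$ with $\|\Psi\|=1$. The quantum flux from $n$ to a neighbour $n'$ is
\[
J_t(n,n')=\frac1\eps\Im\big(\overline{\Psi_t(n)}\,\Psi_t(n')\big)=-J_t(n',n).
\]
\emph{Bell's process} $Q_t$ starts with distribution $|\Psi|^2$ and jumps from $n$ to $n'$ at the rate $J_t^+(n,n')/|\Psi_t(n)|^2$, where $J^\pm=\max(\pm J,0)$. By \cite{gt} it exists for all $t\ge0$ as a right-continuous Markov jump process, and $Q_t$ has distribution $|\Psi_t|^2$. So the expected number of jumps from $n$ to $n'$ in a time interval is the integral of $J_t^+(n,n')$ over that interval.

For a real function $g$ on $[0,\pi]$ we set
\[
\Phi(g)=\eps\sum_xg(\beta_x)\Phi_x,\qquad \|g\|_\eps^2=\eps\sum_xg(\beta_x)^2 .
\]
A jump across the bond $x$ changes $\Phi(g)$ by $\pm\eps g(\beta_x)$. The Fourier coefficients of the field and their momenta are
\[
q_k=\Phi(s_k),\qquad j_k=i[H,q_k]=i[H_0,q_k],\qquad s_k(\theta)=\sqrt2\sin k\theta .
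\]
Summation by parts shows that the $q_k$ are smeared fermion number densities:
\begin{equation}\label{eq.rho}
q_k=\frac{\sqrt2}{\lambda_k}\sum_x\cos(k\theta_x)\big(n_x-\tfrac12\big),\qquad
\lambda_k=\frac2\eps\sin\frac{k\eps}2\ge\frac2\pi k\qquad(1\le k\le2N+1).
\end{equation}

We turn to Bohm's dynamics for a scalar field of mass $\mu$ on $[0,\pi]$ with Dirichlet conditions. Its normal coordinates $z_k$ have frequencies $\omega_k=\sqrt{k^2+\mu^2}$. The vacuum measure $\Gamma_\mu$ on $\R^{\mathbb N}$ is the product of the Gaussians $\varphi_k(z_k)^2dz_k$, where $\varphi_k(z)=(\omega_k/\pi)^{1/4}e^{-\omega_kz^2/2}$. On $L^2(\Gamma_\mu)$ the Hamiltonian is
\[
\cL=\sum_k\big(-\tfrac12\partial_k^2+\omega_kz_k\partial_k\big).
\]
Its orthonormal eigenbasis consists of the Hermite polynomials $h_\alpha$, indexed by finitely supported multi-indices, with $\cL h_\alpha=(\omega\cdot\alpha)h_\alpha$. Only finitely many eigenvalues lie in any bounded interval. For $\Lambda>0$ let
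\[
\mathcal P_\Lambda=\operatorname{span}\{h_\alpha\mid\omega\cdot\alpha<\Lambda\},
\]
with the norm of $L^2(\Gamma_\mu)$. Fix an integer $M\ge\Lambda$ and write $q=(q_1,\dots,q_M)$. A polynomial $F\in\mathcal P_\Lambda$ depends only on $z_1,\dots,z_M$, and so does $F_t=e^{-it\cL}F$. Bohm's equation of motion is
\begin{equation}\label{eq.bohm}
\frac d{dt}X(t,y)=v(t,X(t,y)),\qquad v=\Im\frac{\nabla F_t}{F_t},\qquad X(0,y)=y\in\R^M .
\end{equation}
All further coordinates are at rest. This is Bohmian mechanics for a harmonic oscillator on $\R^M$ with the wave function $F_t\varphi_1\cdots\varphi_M$. For a smooth potential that is bounded below, and a wave function in the domain of all powers of the Hamiltonian, almost every Bohmian trajectory exists for all times and meets no node \cite[Corollary 3.2]{berndl}. Hence this holds for \eqref{eq.bohm} and $|F|^2\Gamma_\mu$-almost every $y$.

Below, $C$ denotes constants that may depend on $\mu,\Lambda,M,T,\delta$ and on fixed polynomials and indices, but not on $\eps$.

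\section{Bell trajectories of low energy states}\label{sec.result}

\begin{thm}
Let $\mu\ge0$, let $\Lambda>0$ be no eigenvalue of $\cL$, and let $M\ge\Lambda$. Let $\Pi$ be the spectral projection of $H$ for the interval $[0,\Lambda]$.
\begin{enumerate}
\item[(i)] For small $\eps$ the map $F\mapsto\Pi F(q)\Omega$ is a bijection from $\mathcal P_\Lambda$ onto $\Ran\Pi$. Moreover $\|\Pi F(q)\Omega\|/\|F\|\to1$ as $\eps\to0$, uniformly in $F\ne0$.
\item[(ii)] For all $T,\gamma,\delta>0$ there is an $\eps_0>0$ with the following property. Let $\eps\le\eps_0$, let $\Psi=\Pi F(q)\Omega$ be any normalized vector in $\Ran\Pi$, let $Q_t$ be its Bell process and let $X$ solve \eqref{eq.bohm}. Then
\begin{equation}\label{eq.main}
\PP\Big(X(\cdot,q(Q_0))\text{ exists on }[0,T]\text{ and }\sup_{t\le T}\big|q(Q_t)-X(t,q(Q_0))\big|\le\eps^{\frac12-\delta}\Big)>1-\gamma .
\end{equation}
\end{enumerate}
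\end{thm}

The proof has two ingredients. The first bounds the flux by the excitation energy and shows that a smeared field follows the \emph{flux velocity}
\begin{equation}\label{eq.vg}
v_g(t,n)=\frac1{2|\Psi_t(n)|^2}\sum_{n':\,n'\sim n}J_t(n,n')\big(\Phi(g)(n')-\Phi(g)(n)\big)
=\Re\frac{(i[H,\Phi(g)]\Psi_t)(n)}{\Psi_t(n)} .
\end{equation}
We set $v_g=0$ where $\Psi_t$ vanishes. For $n\sim n'$ we write $g_{nn'}$ for the value of $g$ at the bond across which $n$ and $n'$ differ.

\begin{lem}\label{lem.flux}
Let $U$ in \eqref{eq.H} be any real function on $\cQ$. Let $\|\Psi\|=1$ and $E=\skpr\Psi{H\Psi}$. Then for all $t\ge0$ and $S\subset\cQ$
\begin{equation}\label{eq.flux}
\sum_{n\in S}\ \sum_{n':\,n'\sim n}|g_{nn'}|\,|J_t(n,n')|\le\frac2\eps\sqrt E\,\|g\|_\eps\,\PP(Q_t\in S)^{\frac14},
\end{equation}
and
\begin{equation}\label{eq.noise}
\EE\sup_{t\le T}\Big|\Phi(g)(Q_t)-\Phi(g)(Q_0)-\int_0^tv_g(s,Q_s)\,ds\Big|^2\le7\sqrt{\pi E}\;T\,\|g\|_\infty^2\,\eps .
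\end{equation}
\end{lem}

The second ingredient allows us to compute the flux velocity.

\begin{lem}\label{lem.quasi}
Let $H$ be given by \eqref{eq.H}. For every $k$ and all small $\eps$
\begin{equation}\label{eq.apriori}
H_0+q_k^2+j_k^2\le C(H+1).
\end{equation}
For all polynomials $F,P$ in any fixed finite number of the $q_k$, and all $\delta>0$,
\begin{equation}\label{eq.quasi}
\big\|P(q)\big(HF(q)\Omega-(\cL F)(q)\Omega\big)\big\|\le C\eps^{\frac12-\delta}.
\end{equation}
\end{lem}

The lemmas are proved in Subsections \ref{sub.flux} and \ref{sub.quasi}. No explicit form of $\Omega$ is used.

\section{What about the fermions?}\label{sec.fermions}

One might expect the limit to consist of particle trajectories, as it formally does at fixed particle number. However, \eqref{eq.flux} with $g=1$ shows that the expected number of jumps up to time $T$ is at most $T\sqrt{\pi\Lambda}/\eps$. These jumps are shared among $N\ge1/\eps$ fermions. A fermion picked at random therefore makes on average at most $T\sqrt{\pi\Lambda}$ jumps, and travels a distance of order $\eps$. The motion that survives is a collective one.

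The theorem describes all of this motion. Let $g$ be continuous and $\hat g_k=\frac1\pi\int_0^\pi gs_k$. For $M'\ge M$ put $g'=g-\sum_{k\le M'}\hat g_ks_k$. By \eqref{eq.flux}, the expected total variation of $\Phi(g')(Q_t)$ on $[0,T]$ is at most $T\sqrt\Lambda\,\|g'\|_\eps$. This bound tends to zero as first $\eps\to0$ and then $M'\to\infty$. Applying the theorem with $M'$ in place of $M$ we obtain

\begin{cor}
In the situation of the theorem, for every continuous $g$,
\[
\sup_{t\le T}\Big|\Phi(g)(Q_t)-\Phi(g)(Q_0)-\sum_{k\le M}\hat g_k\big(X_k(t,q(Q_0))-q_k(Q_0)\big)\Big|\to0
\]
in probability as $\eps\to0$, uniformly in the normalized state $\Psi\in\Ran\Pi$.
\end{cor}

A fermion mass $m$ adds the term $m\sum_x(-1)^xn_x$ to $U$. Lemma \ref{lem.flux} covers this term, and also any interaction between the densities, however it depends on $\eps$. For $S=\{n\mid|v_g(t,n)|>a\}$, \eqref{eq.vg} and \eqref{eq.flux} give
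\[
a\,\PP(Q_t\in S)\le\sqrt E\,\|g\|_\eps\,\PP(Q_t\in S)^{\frac14}.
\]
So $\PP(|v_g(t,Q_t)|>a)\le Ca^{-4/3}$ if $E$ and $g$ are bounded, and $\EE|v_g(t,Q_t)|^{5/4}\le C$. Closed balls of $W^{1,5/4}(0,T)$ are compact in $C[0,T]$. Together with \eqref{eq.noise} this proves

\begin{cor}
For each $\eps$ let $U$ be any real function on $\cQ$, and let $\Psi$ be normalized with $\skpr\Psi{H\Psi}\le C$. Let $g$ be bounded. Then the processes $\Phi(g)(Q_t)-\Phi(g)(Q_0)$, $t\in[0,T]$, are tight as $\eps\to0$, and every limit in law has absolutely continuous paths.
\end{cor}

This is the weak form of Bell's conjecture. We have not proved the strong form for $m\ne0$, where the limiting field equation is no longer linear. Nor do we treat higher dimensions, where the vacuum is in general not positive and \eqref{eq.gs2} is lost.

\section{Proof}\label{sec.proof}

\subsection{Proof of the theorem}

(i): Put $\Psi_\alpha=h_\alpha(q)\Omega$, using as many of the $q_k$ as $h_\alpha$ requires. By \eqref{eq.quasi},
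\begin{equation}\label{eq.mode}
\|(H-\omega\cdot\alpha)\Psi_\alpha\|\le C\eps^{\frac12-\delta}.
\end{equation}
Taking the scalar product with $\Omega$ gives $\skpr\Omega{\Psi_\alpha}\to0$ for $\alpha\ne0$. So all joint moments of the $q_k$ in the state $\Omega$ converge to those of $\Gamma_\mu$. By the method of moments,
\begin{equation}\label{eq.clt}
\skpr\Omega{G(q)\Omega}\to\int G\,d\Gamma_\mu
\end{equation}
for every continuous, polynomially bounded function $G$ of finitely many variables. In particular $\skpr{\Psi_\alpha}{\Psi_{\alpha'}}\to\delta_{\alpha\alpha'}$. By \eqref{eq.mode} and the spectral theorem,
\begin{equation}\label{eq.proj}
\|(H+1)(1-\Pi)\Psi_\alpha\|\le C\eps^{\frac12-\delta}\quad\text{if }\omega\cdot\alpha<\Lambda,
\qquad
\Pi\Psi_\alpha\to0\quad\text{if }\omega\cdot\alpha>\Lambda .
\end{equation}
This proves all of (i) except surjectivity.

For $\mu=0$ we count states, as in \cite{haldane}. By \eqref{eq.free} below, an eigenvector of $H_0$ in $\ell^2(\cQ)$ is specified by equally many particles and holes. They carry distinct labels $\nu\in\mathbb Z+\frac12$, positive for particles and negative for holes. The eigenvalue is at least $\frac2\pi\sum|\nu|$ and tends to the integer $\sum|\nu|$. The choices with $\sum|\nu|=m$ correspond to the partitions of $m$, by Frobenius coordinates. So do the multi-indices with $\sum k\alpha_k=m$. Hence $\dim\Ran\Pi=\dim\mathcal P_\Lambda$ for small $\eps$.

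Now let $\mu>0$, and suppose that surjectivity fails along a sequence $\eps\to0$. Choose unit vectors $\chi\in\Ran\Pi$ orthogonal to all $\Pi\Psi_\alpha$ with $\omega\cdot\alpha<\Lambda$. By \eqref{eq.proj},
\begin{equation}\label{eq.orth}
\skpr\chi{P(q)\Omega}\to0\qquad\text{for every polynomial }P .
\end{equation}
Let $h^0_\alpha$ be the Hermite polynomials for $\mu=0$. Pass to a subsequence along which $\skpr{h_\alpha^0(q)\Omega_0}\chi$ has a limit $c_\alpha$ for every $\alpha$. For non-integer $R$ put $f_R=\sum c_\alpha h_\alpha^0$, summed over $\sum k\alpha_k<R$. By \eqref{eq.apriori}, $\skpr\chi{H_0\chi}$ is bounded. The case $\mu=0$ therefore gives
\[
\limsup_{\eps\to0}\|\chi-f_R(q)\Omega_0\|^2\le C/R
\]
with $C$ independent of $R$. So $f_R$ converges to a unit vector $f\in L^2(\Gamma_0)$. In the same way, along a further subsequence, $\Omega$ yields a unit vector $\tilde f\in L^2(\Gamma_0)$. Let $G$ be a bounded continuous function of finitely many variables. By \eqref{eq.clt} for $\mu=0$,
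\[
\skpr\Omega{G(q)\Omega}\to\int G\,|\tilde f|^2\,d\Gamma_0,\qquad
\skpr\chi{G(q)\Omega}\to\int G\,\overline f\tilde f\,d\Gamma_0 .
\]
The first limit and \eqref{eq.clt} show that $\Gamma_\mu=|\tilde f|^2\Gamma_0$. Product measures with equivalent factors are either equivalent or mutually singular \cite{kakutani}. Hence $\tilde f\ne0$ almost everywhere. The second limit vanishes by \eqref{eq.orth}, because $\|(G-P)(q)\Omega\|\to\|G-P\|_{L^2(\Gamma_\mu)}$ and polynomials are dense. As $G$ is arbitrary, $\overline f\tilde f=0$. Thus $f=0$, a contradiction.

\medskip
(ii): We may assume $\delta<\frac12$. Take any sequence $\eps\to0$ and normalized states $\Psi=\Pi F(q)\Omega$. It suffices to show that \eqref{eq.main} holds along a subsequence. By (i) we may assume that the polynomials $F=F^\eps$ converge to some $F^*\in\mathcal P_\Lambda$ of norm one.

We first construct the moving ball. Let $X^*$ be the flow of $F^*$. The points $y$ for which $X^*(\cdot,y)$ exists on $[0,T]$ form an open set of full $|F^*|^2\Gamma_\mu$-measure. Choose a compact subset $\cK$ whose interior has measure greater than $1-\frac\gamma2$. By \eqref{eq.clt} and \eqref{eq.proj}, the law of $q(Q_0)$ converges weakly to the $M$-dimensional marginal of $|F^*|^2\Gamma_\mu$. So for small $\eps$
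\begin{equation}\label{eq.start}
\PP(q(Q_0)\in\cK)>1-\tfrac\gamma2 .
\end{equation}
For small $\varrho>0$ the compact tube
\[
\cT=\{(t,z)\mid 0\le t\le T,\ |z-X^*(t,y)|\le2\varrho\text{ for some }y\in\cK\}
\]
contains no zero of $F_t^*(z)$. Hence for small $\eps$ we have $|F_t|\ge c>0$ and $|\nabla v|\le L$ on $\cT$, with $c$ and $L$ independent of $\eps$. By continuous dependence, $X(t,y)$ exists on $[0,T]$ and stays within $\varrho$ of $X^*(t,y)$ for all $y\in\cK$. So the ball of radius $\varrho$ around $X(t,y)$ remains in the tube. From here on constants may depend on $\cT$.

Next we estimate the flux relative to Bohm's velocity. Put $\chi_t=\Psi_t-F_t(q)\Omega$ and $\kappa=\eps^{\frac12-\frac\delta2}$. For $a,\lambda\ge0$ and $t\le T$,
\[
(a+1)\,|e^{-ita}-e^{-it\lambda}|\le\big(2+(1+\lambda)T\big)|a-\lambda| .
\]
Expand $F$ in the $h_\alpha$ and use \eqref{eq.mode} and \eqref{eq.proj} with $\delta/2$. This gives $\|(H+1)\chi_t\|\le C\kappa$. By \eqref{eq.apriori},
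\begin{equation}\label{eq.chi}
\|\chi_t\|+\|j_k\chi_t\|\le C\kappa\qquad(k\le M,\ t\le T).
\end{equation}
Since $\cL(z_kF)-z_k\cL F=\omega_kz_kF-\partial_kF$, two applications of \eqref{eq.quasi} yield
\begin{equation}\label{eq.jF}
\big\|j_kF_t(q)\Omega-i(\omega_kq_kF_t-\partial_kF_t)(q)\Omega\big\|\le C\kappa .
\end{equation}
On $\cT$ define the bounded function $\eta_k=i(\omega_kz_k-\partial_kF_t/F_t)$. Its real part is $v_k$. Let $\mathbf 1_t$ be the indicator of $\{n\mid(t,q(n))\in\cT\}$. By \eqref{eq.chi} and \eqref{eq.jF},
\[
\big\|\mathbf 1_t\big(j_k-\eta_k(t,q)\big)\Psi_t\big\|\le C\kappa .
\]
Write $Y_t=q(Q_t)$ and $v^\eps=(v_{s_1},\dots,v_{s_M})$. Since $Q_t$ is $|\Psi_t|^2$-distributed, \eqref{eq.vg} and Schwarz's inequality give
\begin{equation}\label{eq.relflux}
\EE\,\mathbf 1_t(Q_t)\,|v^\eps(t,Q_t)-v(t,Y_t)|
\le\sum_{k\le M}\big\|\mathbf 1_t\big(j_k-\eta_k(t,q)\big)\Psi_t\big\|\le C\kappa .
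\end{equation}

It remains to show that $Y_t$ stays in the ball. Put
\[
\Xi=\sup_{t\le T}\Big|Y_t-Y_0-\int_0^tv^\eps(s,Q_s)\,ds\Big|+\int_0^T\mathbf 1_s(Q_s)\,|v^\eps(s,Q_s)-v(s,Y_s)|\,ds .
\]
As $\skpr\Psi{H\Psi}\le\Lambda$, \eqref{eq.noise} and \eqref{eq.relflux} give $\EE\,\Xi\le C\kappa$. By Markov's inequality and \eqref{eq.start}, for small $\eps$ the event
\[
Y_0\in\cK,\qquad e^{LT}\Xi\le\eps^{\frac12-\delta}<\varrho
\]
has probability greater than $1-\gamma$. On this event let $\tau$ be the first time at which $|Y_t-X(t,Y_0)|\ge\varrho$. For $t\le\min(\tau,T)$,
\[
|Y_t-X(t,Y_0)|\le\Xi+L\int_0^t|Y_s-X(s,Y_0)|\,ds .
\]
By Gronwall's lemma the left side is at most $e^{LT}\Xi<\varrho$. Right continuity then excludes $\tau\le T$, and \eqref{eq.main} follows. \qed

\subsection{Proof of Lemma \ref{lem.flux}}\label{sub.flux}

The positivity of $\Omega$ and formula \eqref{eq.gs2} hold for every $U$. Write $\Psi_t=f\Omega$, and let a prime denote evaluation at $n'$. We have $|\Im(\overline ff')|\le|f'-f|\min(|f|,|f'|)$, and therefore
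\[
|J_t(n,n')|\le\frac1\eps\big(\Omega\Omega'|f'-f|^2\big)^{\frac12}\big(|\Psi_t|\,|\Psi_t'|\big)^{\frac12}.
\]
By Schwarz's inequality, \eqref{eq.gs2} and conservation of energy, the left side of \eqref{eq.flux} is at most
\[
\frac1\eps(4\eps E)^{\frac12}\Big(\sum_xg(\beta_x)^2\,\skpr{\mathbf 1_S|\Psi_t|}{B_x|\Psi_t|}\Big)^{\frac12}.
\]
Since $\|B_x\|\le1$, each scalar product is at most $\PP(Q_t\in S)^{1/2}$. This proves \eqref{eq.flux}.

For \eqref{eq.noise} write $G=\Phi(g)$ and
\[
D_t^\pm(n)=\sum_{n':\,n'\sim n}\frac{J_t^\pm(n,n')}{|\Psi_t(n)|^2}\big(G(n')-G(n)\big),
\qquad\text{so that}\quad v_g=\tfrac12(D^+-D^-).
\]
Each function $t\mapsto|\Psi_t(n)|^2$ is real analytic. Either it vanishes identically, and $n$ is never visited, or it has finitely many zeros in $[0,T]$. Away from these exceptional times the rates are continuous. By Bayes' rule the reversed process $\hat Q_u=Q_{(T-u)-}$, with $Q_{0-}=Q_0$, is then a Markov process with rates
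\[
\frac{J_t^+(n',n)}{|\Psi_t(n)|^2}=\frac{J_t^-(n,n')}{|\Psi_t(n)|^2},\qquad t=T-u .
\]
Thus
\[
Z_t=G(Q_t)-G(Q_0)-\int_0^tD_s^+(Q_s)\,ds,\qquad
\hat Z_u=G(\hat Q_u)-G(\hat Q_0)-\int_{T-u}^TD_s^-(Q_s)\,ds
\]
are martingales for the forward and the backward filtration, respectively. The exceptional times cause no difficulty, because the expected number of jumps in an interval tends to zero with its length. By \eqref{eq.flux} applied to $g^2$,
\[
\EE Z_T^2=\EE\hat Z_T^2=\frac{\eps^2}2\int_0^T\sum_{n\sim n'}g_{nn'}^2\,|J_t(n,n')|\,dt\le\sqrt{\pi E}\;T\,\|g\|_\infty^2\,\eps .
\]
Almost surely there is no jump at time $T$, and for all $t$ other than the jump times
\[
G(Q_t)-G(Q_0)-\int_0^tv_g(s,Q_s)\,ds=\tfrac12\big(Z_t-\hat Z_T+\hat Z_{T-t}\big).
\]
By Doob's inequality, the supremum of the modulus of the right side has $L^2$ norm at most $\frac52(\EE Z_T^2)^{1/2}$. This gives \eqref{eq.noise}. \qed

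\subsection{Proof of Lemma \ref{lem.quasi}}\label{sub.quasi}

Put $\|\chi\|_1=\|(H_0+1)^{1/2}\chi\|$ and
\[
K_{kl}=-[[H_0,q_k],q_l]=\frac\eps2\sum_xs_k(\beta_x)s_l(\beta_x)B_x .
\]
The $q_k$ satisfy the commutation relations and the equations of motion of oscillators, in the following sense.

\begin{lem}\label{lem.comm}
For fixed $k,l$, all small $\eps$ and all $\chi,\xi\in\ell^2(\cQ)$,
\begin{gather}
\|(K_{kl}-\delta_{kl})\chi\|\le C\eps\|\chi\|_1,\label{eq.ccr}\\
\big|\skpr\chi{([H,[H,q_k]]-\omega_k^2q_k)\xi}\big|\le C\sqrt{\eps\log N}\,\|\chi\|_1\|\xi\|_1 .\label{eq.kg}
\end{gather}
\end{lem}

We first deduce \eqref{eq.quasi} from \eqref{eq.apriori} and Lemma \ref{lem.comm}. Let $q$ now comprise all the variables of $F$ and $P$. Put
\[
\zeta_k=(H-\omega_k)q_k\Omega,\qquad\zeta_{kl}=(K_{kl}-\delta_{kl})\Omega .
\]
We have $[H,[H,q_k]]\Omega=H^2q_k\Omega$. So for $\xi=\Omega$ and $\chi=(H+\omega_k)^{-1}\zeta_k$ the left side of \eqref{eq.kg} equals $\|\zeta_k\|^2$. By \eqref{eq.apriori} and $\omega_k\ge1$ we have $\|\Omega\|_1\le C$ and $\|\chi\|_1\le C\|\zeta_k\|$. Hence
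\begin{equation}\label{eq.zeta}
\|\zeta_k\|+\|\zeta_{kl}\|\le C\sqrt{\eps\log N}.
\end{equation}

We need this with polynomial weights. Let $\jq=(1+|q|^2)^{1/2}$ and $G=\jq^m$. For neighbours, $|G'-G|\le C\eps\sqrt{GG'}$. Thus \eqref{eq.gs2} gives $\skpr{G\Omega}{HG\Omega}\le C\|G\Omega\|^2$, and \eqref{eq.apriori} gives $\|\jq G\Omega\|\le C\|G\Omega\|$. By induction, $\|\jq^m\Omega\|\le C_m$ for every $m$. If $\zeta$ is one of the $\zeta_k,\zeta_{kl}$, then by \eqref{eq.gs1} and the definition of $K_{kl}$
\[
|\zeta(n)|\le C\jq\Omega(n)+C\sum_{n':\,n'\sim n}\Omega(n') .
\]
So $\|\jq^{m'}\zeta\|\le C_{m'}/\eps$ for every $m'$. Interpolating between this crude bound and \eqref{eq.zeta}, with $m'$ large, we get
\begin{equation}\label{eq.weight}
\|\jq^m\zeta\|\le\|\zeta\|^{1-\frac m{m'}}\,\|\jq^{m'}\zeta\|^{\frac m{m'}}\le C\eps^{\frac12-\delta}.
\end{equation}
Taylor's formula in \eqref{eq.gs1} gives
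\[
HF(q)\Omega=(\cL F)(q)\Omega+\sum_k\partial_kF(q)\,\zeta_k-\frac12\sum_{k,l}\partial_k\partial_lF(q)\,\zeta_{kl}+\zeta_* ,
\]
where $|\zeta_*(n)|\le C\eps^2\jq^{\deg F}\sum_{n':\,n'\sim n}\Omega(n')$. Therefore $\|P(q)\zeta_*\|\le C\eps$, and \eqref{eq.quasi} follows from \eqref{eq.weight}.

\medskip
To prove \eqref{eq.apriori} and Lemma \ref{lem.comm} we pass to particles and holes. The one-particle eigenfunctions and eigenvalues of the hopping term are
\[
u_p(x)=\sqrt{\tfrac{2\eps}\pi}\,\sin p\theta_x,\qquad e_p=\frac1\eps\sin(\nu_p\eps),\qquad\nu_p=p-N-\tfrac12\qquad(1\le p\le2N).
\]
Let $d_p=\sum_xu_p(x)c_x$. Put $b_p=d_p$ for $p>N$ and $b_p=d_p^*$ for $p\le N$. Then $b_p\Omega_0=0$ and
\begin{equation}\label{eq.free}
H_0=\sum_p|e_p|\,b_p^*b_p,\qquad\tfrac2\pi|\nu_p|\le|e_p|\le|\nu_p| .
\end{equation}
We call $A=\sum a_{pr}d_p^*d_r$ \emph{$l$-banded}, $l\ge1$, if $a_{pr}=0$ for $|p-r|>l$ and the moduli of the entries in each row and each column sum to at most a fixed constant. Write $\no A=A-\skpr{\Omega_0}{A\Omega_0}$.

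\begin{lem}\label{lem.band}
If $A$ and $A'$ are $l$-banded then, with $C$ independent of $l$ and $\eps$,
\begin{gather}
\|\no A\chi\|\le C\sqrt l\,\|\chi\|_1,\label{eq.band1}\\
\big|\skpr{\no A\chi}{\no{A'}\xi}-\skpr{\no A\Omega_0}{\no{A'}\Omega_0}\skpr\chi\xi\big|\le C\sqrt{l\log2l}\;\|\chi\|_1\|\xi\|_1 .\label{eq.band2}
\end{gather}
\end{lem}

\begin{proof}[Proof of \eqref{eq.apriori} and Lemma \ref{lem.comm}]
The formula for $u_p$ makes sense for all integers $p$. It gives either zero or $\pm u_r$, where $r\in\{1,\dots,2N\}$ is obtained from $p$ by reflections at $0$ and $2N+1$. Let $t_m$ be the symmetric one-particle operator whose second quantization is $\sum_x\cos(m\beta_x)B_x$. The addition theorems give
\begin{equation}\label{eq.shift}
\cos(l\theta)\,u_p=\tfrac12(u_{p+l}+u_{p-l}),\qquad
t_mu_p=\sum_\pm\cos\big((p\pm\tfrac m2)\eps\big)\,u_{p\pm m}.
\end{equation}
The map $n\mapsto1-n$ on $\cQ$ commutes with every $B_x$, fixes $\Omega_0$, and changes the sign of every $q_l$. Hence
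\begin{equation}\label{eq.odd}
\skpr{\Omega_0}{q_l\Omega_0}=0,\qquad\skpr{q_l\Omega_0}{\no{K_{kl}}\Omega_0}=0 .
\end{equation}
By \eqref{eq.rho} and \eqref{eq.shift}, $q_l=\sqrt2\,\lambda_l^{-1}\no{A_l}$ with an $l$-banded $A_l$, for $1\le l\le2N+1$. Also $K_{kl}/\eps$ is $(k+l)$-banded, since $s_ks_l=\cos(l-k)\theta-\cos(l+k)\theta$. For fixed $k$ the operator $j_k$ is $k$-banded, since $|e_p-e_r|\le|p-r|$, and its expectation in $\Omega_0$ vanishes. So \eqref{eq.band1} gives
\begin{equation}\label{eq.ql}
\|q_l\chi\|\le Cl^{-\frac12}\|\chi\|_1,\qquad\|j_k\chi\|\le C\|\chi\|_1 ,
\end{equation}
with $C$ independent of $l$.

The functions $s_1,\dots,s_{2N+1}$ are an orthogonal basis on the bonds. We have $\|s_l\|_\eps^2=\pi$, except that $\|s_{2N+1}\|_\eps^2=2\pi$. Therefore
\[
U=\frac{\mu^2}2\sideset{}{'}\sum_lq_l^2 ,
\]
where the sum runs up to $2N+1$ and the prime halves its last term. By \eqref{eq.band2},
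\[
\big|\,\|q_l\chi\|^2-\|q_l\Omega_0\|^2\|\chi\|^2\big|\le Cl^{-\frac32}\sqrt{\log2l}\;\|\chi\|_1^2 .
\]
The right side is summable in $l$. We use this bound for $l>l_0$, with $l_0$ large but independent of $\eps$, and we use $q_l^2\ge0$ and \eqref{eq.ql} for $l\le l_0$. The result is
\[
U-\skpr{\Omega_0}{U\Omega_0}\ge-\tfrac12H_0-C .
\]
By the variational principle $E_0\le\skpr{\Omega_0}{U\Omega_0}$, so $H\ge\frac12H_0-C$. With \eqref{eq.ql} this proves \eqref{eq.apriori}.

Summing a Dirichlet kernel we find, for $0\le x\le2N$,
\[
\skpr{\Omega_0}{B_x\Omega_0}=2\sum_{p\le N}u_p(x)u_p(x+1)=\frac\eps\pi\Big(\frac1{\sin(\eps/2)}-\frac{(-1)^x}{\sin\beta_x}\Big).
\]
Since $|\sin k\beta|\le k|\sin\beta|$, orthogonality of the $s_l$ gives
\begin{equation}\label{eq.kappa}
\big|\skpr{\Omega_0}{K_{kl}\Omega_0}-\delta_{kl}\big|\le C\eps
\end{equation}
for fixed $k$, uniformly in $l\le2N+1$. Together with \eqref{eq.band1} this proves \eqref{eq.ccr}.

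For \eqref{eq.kg} we split
\[
[H,[H,q_k]]-\omega_k^2q_k=\big([H_0,[H_0,q_k]]-k^2q_k\big)+\big([U,[H_0,q_k]]-\mu^2q_k\big).
\]
The first bracket has zero expectation in $\Omega_0$. So it equals $\sqrt2\,\lambda_k^{-1}\no{\tilde A}$, where
\[
\tilde a_{pr}=\big((e_p-e_r)^2-k^2\big)a_{pr}
\]
and $a$ is the matrix of $\cos k\theta$. This matrix has at most two nonzero entries in each row and column, and they satisfy $|p-r|\le k$. If $|p-r|=k$, then $e_p-e_r=\pm\lambda_k\cos(\eps(\nu_p+\nu_r)/2)$, so $|\tilde a_{pr}|\le C\eps^2\nu_r^2$. The other nonzero entries come from reflections in \eqref{eq.shift}. For them $|\nu_r|\ge N-k-1$, and the same bound holds. As $|\nu_p|$ and $|\nu_r|$ are comparable and at most $N$, we obtain
\[
|\tilde a_{pr}|\le C\eps\,|e_p|^{\frac12}|e_r|^{\frac12}.
\]
By Schwarz's inequality and \eqref{eq.free}, the terms of $\no{\tilde A}$ of type $b^*b$ contribute at most $C\eps\|\chi\|_1\|\xi\|_1$. There are at most $4k$ terms of type $b^*b^*$ or $bb$. They have $|\nu_r|\le k$, and hence norm at most $C\eps^2$.

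The second bracket equals
\[
\frac{\mu^2}2\sideset{}{'}\sum_l\big(q_l\,\no{K_{kl}}+\no{K_{kl}}\,q_l\big)
+\mu^2\sideset{}{'}\sum_l\big(\skpr{\Omega_0}{K_{kl}\Omega_0}-\delta_{kl}\big)q_l .
\]
To the first sum we apply \eqref{eq.band2}, in which the vacuum term vanishes by \eqref{eq.odd}. To the second we apply \eqref{eq.kappa} and \eqref{eq.ql}. The total contribution is at most
\[
C\eps\sum_{l\le2N+1}l^{-\frac12}\sqrt{\log2l}\;\|\chi\|_1\|\xi\|_1\le C\sqrt{\eps\log N}\,\|\chi\|_1\|\xi\|_1 .
\]
This proves \eqref{eq.kg}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.band}]
Normal ordering gives $\no A=A_++A_\circ+A_-$, where the three parts collect the terms of type $b^*b^*$, $b^*b$ and $bb$. The part $A_\circ$ is the second quantization, for particles and holes, of a matrix of bounded norm. So $\|A_\circ\chi\|\le C\|\mathcal N\chi\|$ with $\mathcal N=\sum b_p^*b_p$. Any $m$ distinct modes satisfy $\sum|\nu_p|\ge m^2/4$. Hence $\mathcal N^2\le2\pi H_0$, and
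\[
\|A_\circ\chi\|\le C\|\chi\|_1 .
\]
The parts $A_\pm$ involve only modes with $|\nu_p|\le l$. By Schwarz's inequality and \eqref{eq.free},
\[
\|A_-\chi\|+\|A_+^*\chi\|\le C\sum_{|\nu_p|\le l}\|b_p\chi\|
\le C\Big(\sum_{|\nu_p|\le l}\frac1{|e_p|}\Big)^{\frac12}\|H_0^{\frac12}\chi\|\le C\sqrt{\log2l}\;\|\chi\|_1 .
\]
The commutator $[A_+^*,A_+']$ is a bilinear expression in the $d_p^*,d_r$ whose matrix has bounded norm and does not couple $p\le N$ to $p>N$. It is therefore the sum of an operator of the same type as $A_\circ$ and the number
\[
\sigma=\skpr{\no A\Omega_0}{\no{A'}\Omega_0}=\sum_{p>N\ge r}\overline{a_{pr}}\,a'_{pr},\qquad|\sigma|\le Cl .
\]
From $\skpr{A_+\chi}{A_+'\xi}=\skpr\chi{[A_+^*,A_+']\xi}+\skpr{A_+'^{\,*}\chi}{A_+^*\xi}$ we conclude that
\[
\big|\skpr{A_+\chi}{A_+'\xi}-\sigma\skpr\chi\xi\big|\le C\log(2l)\,\|\chi\|_1\|\xi\|_1 .
\]
With $A'=A$ and $\xi=\chi$ this gives $\|A_+\chi\|\le C\sqrt l\,\|\chi\|_1$, and so \eqref{eq.band1}. Each remaining term of $\skpr{\no A\chi}{\no{A'}\xi}$ contains at most one creation part, and is bounded by $C\sqrt l\sqrt{\log2l}\,\|\chi\|_1\|\xi\|_1$. This proves \eqref{eq.band2}.
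\end{proof}

\end{document}
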